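\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Fix}{\operatorname{Fix}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainth}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of Okuyama's approximation formula]{A short proof of Okuyama's approximation formula for the Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Okuyama proved that, over an archimedean or non-archimedean field of
characteristic $0$, the multipliers of the fixed points of the $n$-th iterate
of a rational function of degree $d>1$ determine its Lyapunov exponent up to an
error $O(nd^{-n})$. We give a short proof. After a critical point has been moved
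to infinity, it consists of two factorizations into linear factors and a
recurrence estimate that follows from the triangle inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this note is to give an elementary proof of a theorem of Okuyama
\cite{Oku15} on the multipliers of periodic points. Throughout, $K$ is an
algebraically closed field of characteristic $0$, complete for a non-trivial
absolute value $|\cdot|$ that may or may not be archimedean. We write $\bP^1$ for
the projective line $K\cup\{\infty\}$ and $\sP^1$ for the Berkovich projective
line, which is $\bP^1$ itself when $K\cong\bC$.

A rational function $f\in K(z)$ of degree $d>1$ has an equilibrium measure
$\mu_f$ on $\sP^1$ and a chordal derivative $f^\#$; both are recalled in Section
\ref{sec:background}. Its Lyapunov exponent is
\begin{gather*}
 L(f):=\int_{\sP^1}\log f^\#\,\rd\mu_f.
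\end{gather*}
Denote by $\Fix(f^n)$ the set of solutions of $f^n(w)=w$ in $\bP^1$, by
$\Fix^*(f^n)$ the subset of those whose least period is $n$, and by $(f^n)'(w)$
the multiplier of $f^n$ at $w\in\Fix(f^n)$.

\begin{mainth}[{\cite[Theorem 1]{Oku15}}]\label{th:main}
For every $f\in K(z)$ of degree $d>1$, as $n\to\infty$,
\begin{gather}
 L(f)=\frac{1}{nd^n}\sum_{w\in\Fix(f^n):\,(f^n)'(w)\neq0}\log|(f^n)'(w)|
 +O(nd^{-n}),\label{eq:all}\\
 L(f)=\frac{1}{nd^n}\sum_{w\in\Fix^*(f^n)}\log|(f^n)'(w)|+O(d^{-n/2}).
 \label{eq:exact}
\end{gather}
\end{mainth}

A multiple fixed point of $f^n$ has multiplier $1$, so these sums are the same
whether or not multiplicities are counted. The version for repelling points is a
quick consequence.

\begin{mainth}[{\cite[Theorem 2]{Oku15}}]\label{th:repelling}
Suppose that $f$ has only finitely many attracting periodic points in $\bP^1$.
Then \eqref{eq:all} and \eqref{eq:exact} remain true when both sums are
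restricted to the points $w$ with $|(f^n)'(w)|>1$.
\end{mainth}

Convergence without a rate is due to Szpiro--Tucker \cite{ST} for maps defined
over number fields and function fields, to Berteloot--Dupont--Molino \cite{BDM}
over $\bC$ (see also \cite{Ber}), and to Okuyama \cite{Oku12} over general $K$.
The proof of the rate in \cite{Oku15} uses a Green function normalized to have
energy zero. It has to bound the $\mu_f$-mean of a proximity function between
$f^n$ and the identity, and does so by comparing a sum over the critical points
of $f$ with a sum over the $2d^n-2$ critical points of $f^n$. Returns of critical
orbits are controlled by Przytycki's lemma \cite[Lemma 1]{Prz} in the Julia set,
and by the classification of periodic Fatou components, due to Fatou and to
Rivera-Letelier, in the Fatou set. Gauthier--Okuyama--Vigny \cite{GOV19,GOV20}
developed this method to obtain estimates for truncated multipliers that are
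locally uniform in $f$, with an error of order $d^{-n}\sum_{m|n}m^2$. As in
\cite{Oku15}, our constants depend on $f$, and we do not address uniformity.

Our proof returns to the scheme of Szpiro--Tucker: factor $f'$, and evaluate the
fixed point polynomial of $f^n$ at the zeros and poles $a$ of $f'$. This calls
for a lower bound on the distance from $f^n(a)$ to $a$, which they obtain from
Roth's theorem. We replace that step by two observations.
\begin{itemize}
\item If $\infty$ is a critical point of $f$, then all zeros and poles of $f'$
are critical points of $f^2$. Only this fixed finite set has to be examined.
Since $f'$ has as many zeros as poles, the normalizing constant of the fixed
point polynomial cancels, as in Weil reciprocity, and needs no estimate.
\item The exponential lower bound on returns holds at every critical point, in
the Julia set or not, for a purely metric reason (Lemma \ref{th:return}).
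\end{itemize}
Thus neither energies and resultants nor the Julia and Fatou sets appear.

The trapping ball in Lemma \ref{th:return} is Przytycki's idea \cite{Prz}; see
\cite[Lemma 3.1]{GV} for a version in families. The last step of that lemma,
which takes the place of the classification of Fatou components, quantifies the
classical fact that a recurrent point of a map is recurrent for its iterates
(cf.\ \cite{Got}). The use of critical recurrence in this problem, the limit
taken at superattracting points in Lemma \ref{th:potential}, and the deductions
of \eqref{eq:exact} and Theorem \ref{th:repelling} from \eqref{eq:all} follow
\cite{Oku12,Oku15}.

\subsection*{Organization of this article}
Section \ref{sec:background} fixes notation and states the standard facts that
we use. Theorems \ref{th:main} and \ref{th:repelling} are proved in Sections
\ref{sec:main} and \ref{sec:repelling}, respectively.

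\section{Background}\label{sec:background}

General references are \cite[Chapter 10]{BR} and \cite[\S\S 2--3]{FR}, and
\cite[Chapitre VIII]{BM} for $K\cong\bC$. Fix $f\in K(z)$ of degree $d>1$. It
extends to a continuous self-map of the compact space $\sP^1$, preserving both
the dense subset $\bP^1$ and its complement.

\subsection*{Chordal metric and chordal derivative}
Give $K^2$ the Euclidean norm if $K$ is archimedean and the maximum norm
otherwise, and put $p\wedge q:=p_0q_1-p_1q_0$. If $p,q\in K^2\setminus\{0\}$
represent $z,w\in\bP^1$, the chordal distance is
$[z,w]:=|p\wedge q|/(\|p\|\,\|q\|)\le1$. In particular,
\begin{gather}
 |z-w|=\frac{[z,w]}{[z,\infty]\,[w,\infty]}\quad\text{for }z,w\in K.
 \label{eq:affine}
\end{gather}
For $a\in\bP^1$, the function $[\cdot,a]$ has a continuous extension to $\sP^1$,
written in the same way, whose only zero is $a$. The map $f$ is Lipschitz for the
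chordal metric (see \cite[Theorem 2.14]{Sil} for non-archimedean $K$). Its chordal
derivative $f^\#(z):=\lim_{w\to z}[f(w),f(z)]/[w,z]$ also extends continuously to
$\sP^1$, and \eqref{eq:affine} gives
\begin{gather}
 f^\#(z)=|f'(z)|\,\frac{[f(z),\infty]^2}{[z,\infty]^2}
 \quad\text{if }z,f(z)\in K.\label{eq:sharp}
\end{gather}

\subsection*{Equilibrium measure}
Let $F:K^2\to K^2$ be a lift of $f$, given by two coprime forms of degree $d$.
For $z\in\bP^1$ represented by $p$, put
\begin{gather*}
 T_n(z):=\log\|F^n(p)\|-d^n\log\|p\|.
\end{gather*}
The function $T_1$ extends continuously to $\sP^1$, so it is bounded, and
$T_n=\sum_{j=0}^{n-1}d^{n-1-j}\,T_1\circ f^j$. Hence the Green function
$g:=\sum_{j\ge0}d^{-1-j}\,T_1\circ f^j$ is continuous and
\begin{gather}
 |T_n-d^ng|\le\frac{\sup|T_1|}{d-1}.\label{eq:green}
\end{gather}
By definition $\mu_f=\Omega+\Delta g$, where $\Omega$ is the normalized spherical
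area or the Dirac mass at the Gauss point, according as $K$ is archimedean or
not, and $\Delta\log[\cdot,a]=\delta_a-\Omega$. We need only two standard
properties of this probability measure: it is $f$-invariant, and there is a real
constant $\beta$ such that
\begin{gather}
 \int_{\sP^1}\log[\cdot,a]\,\rd\mu_f=g(a)+\beta
 \quad\text{for every }a\in\bP^1.\label{eq:measure}
\end{gather}
The latter holds because the chordal potential of $\mu_f$ and the function $g$
have the same Laplacian $\mu_f-\Omega$. It shows in particular that $\mu_f$ has
no atom in $\bP^1$.

\subsection*{Critical and periodic points}
The set $C(f)$ of critical points of $f$ in $\bP^1$ is finite and non-empty. A
periodic point is superattracting if its multiplier is $0$, that is, if its
cycle meets $C(f)$; it is attracting if its multiplier has absolute value less
than $1$. The superattracting periodic points form a finite set $S$. For
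$w\in\Fix(f^n)\setminus S$, the chain rule shows that
\begin{gather*}
 \chi(w):=\frac1n\log|(f^n)'(w)|
\end{gather*}
does not depend on which period $n$ of $w$ is used.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The norm-preserving linear automorphisms of $K^2$ act transitively on $\bP^1$ by
chordal isometries. Conjugation by one of them changes neither $L(f)$ nor the
multipliers, so we may assume that
\begin{gather*}
 \infty\in C(f).
\end{gather*}
The finite set $A:=C(f^2)=C(f)\cup f^{-1}(C(f))$ then contains $\infty$, the
poles of $f$, and the critical points of $f$. Hence it contains every zero and
pole of the rational function $f'$. Let $m_a$ be the order of $f'$ at $a\in A$,
so that $f'(z)$ is a constant multiple of $\prod_{a\in A\cap K}(z-a)^{m_a}$. By
\eqref{eq:affine}, there is a real constant $\kappa$ with
\begin{gather}
 \log|f'|=\kappa+\sum_{a\in A}m_a\log[\cdot,a]\quad\text{on }\bP^1\setminus A,
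 \qquad\text{and}\qquad\sum_{a\in A}m_a=0.\label{eq:factor}
\end{gather}

Put $S_n:=S\cap\Fix(f^n)$, and let $Z_n$ be the list of the remaining fixed
points of $f^n$, each repeated according to its multiplicity. Every point of
$S_n$ is a simple fixed point, so the length of $Z_n$ is
\begin{gather*}
 N_n=d^n+1-\#S_n=d^n+O(1).
\end{gather*}
A periodic point in $A$ is superattracting, so $Z_n$ avoids $A$. Set
\begin{gather*}
 \Lambda_n:=\sum_{w\in\Fix(f^n)\setminus S}\chi(w)
 \quad\text{and}\quad
 u_n(z):=\sum_{w\in Z_n}\log[z,w].
\end{gather*}
In this notation, \eqref{eq:all} reads $\Lambda_n=d^nL(f)+O(n)$. We first express
the error through the values of $u_n$ on $A$, and then estimate these values.

\begin{lemma}\label{th:identity}
For every $n\in\bN$,
\begin{gather*}
 \Lambda_n-N_nL(f)=\sum_{a\in A}m_a\bigl(u_n(a)-N_n\,g(a)\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:sharp} and \eqref{eq:factor}, we have
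\begin{gather*}
 \log f^\#=\kappa+\sum_{a\in A}m_a\log[\cdot,a]
 +2\log[f(\cdot),\infty]-2\log[\cdot,\infty]
\end{gather*}
on $\bP^1\setminus A$, and by continuity on $\sP^1\setminus A$. Integrate against
$\mu_f$. The last two terms are integrable and cancel by invariance, so
\eqref{eq:measure} and $\sum_am_a=0$ give
\begin{gather}
 L(f)=\kappa+\sum_{a\in A}m_a\,g(a).\label{eq:L}
\end{gather}

At each $w\in Z_n$ the map $f$ is locally invertible, and conjugates the germ of
$f^n$ at $w$ to its germ at $f(w)$. So $f$ permutes $Z_n$, respecting
multiplicities. As $\chi$ vanishes at multiple fixed points, the chain rule and
\eqref{eq:factor} give
\begin{gather*}
 \Lambda_n=\sum_{w\in Z_n}\frac1n\sum_{j=0}^{n-1}\log|f'(f^j(w))|
 =\sum_{w\in Z_n}\log|f'(w)|
 =N_n\kappa+\sum_{a\in A}m_a\,u_n(a).
\end{gather*}
Subtract $N_n$ times \eqref{eq:L}.
\end{proof}

\begin{lemma}\label{th:return}
Let $a\in A$ and $r_n:=[f^n(a),a]$. Then $\log r_n=O(n)$ as $n$ ranges over the
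positive integers with $r_n\neq0$.
\end{lemma}

\begin{proof}
Since $r_n\le1$, only a lower bound is needed. The quotient
$[f^2(x),f^2(a)]/[x,a]^2$ is bounded near $a$, because $a$ is a critical point of
$f^2$, and it is bounded away from $a$, because its numerator is at most $1$. As
$f$ is Lipschitz, we can therefore choose $M\ge1$ such that
\begin{gather*}
 [f(x),f(y)]\le M[x,y]\quad\text{and}\quad[f^k(x),f^k(a)]\le M^k[x,a]^2
\end{gather*}
for all $x,y\in\bP^1$ and all $k\ge2$.

If there is no $k\ge2$ with $0<r_k<M^{-k}/8$, we are done. Otherwise fix one such
$k$, and let $B$ be the closed chordal ball of radius $r_k/2$ about $f^k(a)$.
Every $x\in B$ satisfies $r_k/2\le[x,a]\le2r_k$, and hence
\begin{gather*}
 [f^k(x),f^k(a)]\le4M^kr_k^2\le r_k/2.
\end{gather*}
Thus $f^k(B)\subset B$, and $f^{kn}(a)\in B$ for every $n\ge1$. By the triangle
inequality,
\begin{gather*}
 \frac{r_k}{2}\le[f^{kn}(a),a]
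 \le\sum_{j=0}^{k-1}[f^{jn}(f^n(a)),f^{jn}(a)]\le kM^{kn}\,r_n.
\end{gather*}
Since $k$ is fixed, this is the required lower bound on $r_n$.
\end{proof}

\begin{lemma}\label{th:potential}
There is a sequence $(\gamma_n)$ of real numbers such that for every $a\in A$,
\begin{gather*}
 u_n(a)=d^ng(a)+\gamma_n+O(n)\quad\text{as }n\to\infty.
\end{gather*}
\end{lemma}

\begin{proof}
The zeros of the form $F^n(p)\wedge p$ are the fixed points of $f^n$, with their
multiplicities. Write it as $\prod_{i=1}^{d^n+1}(p\wedge q_i)$, and put
$\gamma_n:=-\sum_i\log\|q_i\|$. Taking logarithms of absolute values, we obtain,
for $z\in\bP^1\setminus\Fix(f^n)$,
\begin{gather*}
 u_n(z)=T_n(z)+\gamma_n+\log[f^n(z),z]-\sum_{s\in S_n}\log[z,s].
\end{gather*}
Let $z\to a$. The function $u_n$ is finite and continuous at $a$, because
$a\notin Z_n$. If $f^n(a)=a$, then $a\in S_n$, so $[f^n(z),a]=o([z,a])$ and
$[f^n(z),z]/[z,a]\to1$ by the triangle inequality. Therefore
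\begin{gather*}
 u_n(a)=T_n(a)+\gamma_n-\sum_{s\in S_n\setminus\{a\}}\log[a,s]+
 \begin{cases}
  \log[f^n(a),a]&\text{if }f^n(a)\neq a,\\
  0&\text{if }f^n(a)=a.
 \end{cases}
\end{gather*}
Here $T_n(a)=d^ng(a)+O(1)$ by \eqref{eq:green}, the sum is $O(1)$ because $S$ is
finite, and the last term is $O(n)$ by Lemma \ref{th:return}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:main}$]
Lemmas \ref{th:identity} and \ref{th:potential}, together with $N_n=d^n+O(1)$ and
$\sum_am_a=0$, give
\begin{gather*}
 \Lambda_n-d^nL(f)=\gamma_n\sum_{a\in A}m_a+O(n)=O(n).
\end{gather*}
This is \eqref{eq:all}.

Next, let $\Lambda_n^*$ be the sum of $\chi$ over $\Fix^*(f^n)\setminus S$, so
that $\Lambda_n=\sum_{m|n}\Lambda_m^*$. By M\"obius inversion,
$\Lambda_n^*-\Lambda_n$ is a combination, with coefficients in $\{0,\pm1\}$, of
the $\Lambda_m$ for the proper divisors $m$ of $n$. Since $\Lambda_m=O(d^m)$ by
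\eqref{eq:all},
\begin{gather*}
 |\Lambda_n^*-\Lambda_n|\le\sum_{1\le m\le n/2}|\Lambda_m|=O(d^{n/2}).
\end{gather*}
Hence $\Lambda_n^*=d^nL(f)+O(d^{n/2})$. For large $n$, the finite set $S$ has no
point of least period $n$, and \eqref{eq:exact} follows.
\end{proof}

\begin{remark}
The assumption on the characteristic served only to ensure that $f'\not\equiv0$,
which makes $C(f)$ finite and, by the Riemann--Hurwitz formula, non-empty. So the
same proofs give Theorems \ref{th:main} and \ref{th:repelling} for separable $f$
in every characteristic.
\end{remark}

\section{Proof of Theorem \ref{th:repelling}}\label{sec:repelling}

Let $P$ be the set of attracting periodic points outside $S$, which is now
finite. Points with $|(f^n)'(w)|=1$ contribute nothing to $\Lambda_n$ or
$\Lambda_n^*$. Keeping only the points with $|(f^n)'(w)|>1$ therefore changes
each of these two sums by at most $\sum_{w\in P}|\chi(w)|$, a constant
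independent of $n$. After division by $d^n$, this is absorbed by the error terms
of \eqref{eq:all} and \eqref{eq:exact}. \qed

\end{document}
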